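\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cc}{{\bf C}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\pd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\epsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\title[Flat normal bundles of non-abelian holonomy]{Neighborhoods of compact K\"ahler manifolds with a unitary flat normal bundle of non-abelian holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Ueda's linearization problem for a compact K\"ahler submanifold of arbitrary codimension with unitary flat normal bundle. We show that if the closure of the holonomy group is semisimple, or contains $SU(r)$ with $r\geq2$, then a neighborhood of infinite type carries a holomorphic foliation with linear holonomy. No arithmetic condition is needed. For general holonomy, a Brjuno condition on the central characters suffices. When the canonical bundle is ample, we deduce that formally linearizable neighborhoods are holomorphically linearizable. Finally, we extend Ueda's classification to curves whose normal bundle is a very general stable bundle of degree zero and rank at least two. Every such neighborhood is either pseudoconcave or foliated, and Ueda's third class does not occur.
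\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $Y$ be a compact connected complex submanifold of codimension $r$ in a complex manifold $X$, with normal bundle $N$. One would like to know which properties of the germ $(X,Y)$ can be read from its formal completion. The basic results are due to Grauert~\cite{Gr62} for negative $N$ and to Griffiths~\cite{Gri66} for sufficiently positive $N$. Between these cases lie the unitary flat bundles, for which small divisors appear.

Arnold~\cite{Ar76} linearized neighborhoods of elliptic curves under a Diophantine condition on $N$. Ueda~\cite{Ue83} divided curves with flat normal bundle in a surface into three classes. Class $(\alpha)$ consists of the curves of finite type, and these have strongly pseudoconcave neighborhoods. In class $(\beta)$ the curve is a leaf of a holomorphic foliation with unitary linear holonomy. In class $(\gamma)$ such a foliation exists only formally. Ueda showed that class $(\gamma)$ occurs, and that it does not occur when $N$ is torsion or Diophantine.

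Koike~\cite{Ko20} extended the last result to higher codimension. His theorem covers bundles with finite holonomy and bundles that become Diophantine sums of line bundles on a finite cover. Their holonomy groups are virtually abelian, which is exceptional on a curve of genus at least two. Gong and Stolovitch~\cite{GS22} gave criteria for general unitary flat bundles, stated in terms of bounds for the solutions of cohomological equations. Their criterion for Arnold's problem is of Brjuno type. For Ueda's problem it requires that certain products of these bounds, taken over all lower degrees, grow at most exponentially.

This leaves the question of whether class $(\gamma)$ occurs when the holonomy is large, for instance dense in $U(r)$. The purpose of this paper is to show that it does not.

\subsection{Basic invariants}
Throughout the paper, $Y$ is K\"ahler and $N$ is unitary flat. We do not assume that $X$ is K\"ahler or that $TX|_Y$ splits. Let $\Gamma\subset U(r)$ be the holonomy group of $N$, let $K$ be its closure, and let $K^0$ be the identity component of $K$. We take $X$ to be a tubular neighborhood of $Y$, so that $N$ extends to a unitary flat bundle $\tilde N$ on $X$.

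\begin{defn}
A {\it linearizing section} is a holomorphic section $w$ of $\tilde N$ near $Y$ that vanishes on $Y$ and whose normal derivative along $Y$ is the identity of $N$. A {\it linearizing section of order $m$} is such a section defined modulo $\mathcal I^{m+1}$, where $\mathcal I$ is the ideal of $Y$. The pair $(X,Y)$ is of {\it infinite type} if it has linearizing sections of all orders, and of {\it finite type} otherwise.
\end{defn}

In local flat frames, a linearizing section is a system of defining maps $w_j$ of $Y$ with $w_k=T_{kj}w_j$ for constant matrices $T_{kj}\in U(r)$. Their level sets form a holomorphic foliation that has $Y$ as a leaf with linear holonomy. This is the vertical linearization of~\cite{GS22}.

Let $P_l$ be the space of homogeneous polynomial maps $\cc^r\to\cc^r$ of degree $l$. The group $U(r)$ acts on it unitarily by $g\cdot p=g\circ p\circ g^{-1}$. Fix a finite symmetric generating set $\Sigma$ of $\Gamma$. Let $\omega_l$ be the largest number in $(0,1]$ such that
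$$
\max_{\gamma\in\Sigma}|\gamma\cdot p-p|\geq\omega_l|p|
$$
for all $p\in P_l$ orthogonal to the $K$-fixed vectors. Set $\Omega(m)=\min_{2\leq l\leq m}\omega_l$.

\medskip
\noindent{\bf Condition B.} $\displaystyle\sum_{\nu\geq1}2^{-\nu}\log\frac1{\Omega(2^{\nu})}<\infty$.
\medskip

For diagonal $\Gamma$, this is the collective form of Brjuno's condition~\cite{Br71} used by Stolovitch~\cite{St15} for commuting germs.

\subsection{Linearization without arithmetic conditions}
Our main result is the following.

\begin{thm}\label{main}
Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $K^0$ is semisimple;
\item[(ii)] $r\geq2$ and $K\supset SU(r)$;
\item[(iii)] the eigenvalues of all elements of $\Gamma$ are algebraic numbers.
\end{enumerate}
If $(X,Y)$ is of infinite type, then it has a linearizing section.
\end{thm}

In section~\ref{secgap} we show that each of the three hypotheses implies condition B. Theorem~\ref{main} then follows from the next result, which is proved in section~\ref{secvert}.

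\begin{thm}\label{vert}
If condition B holds and $(X,Y)$ is of infinite type, then $(X,Y)$ has a linearizing section.
\end{thm}

In cases (i) and (ii), the Solovay--Kitaev argument gives $\omega_l\geq c(\log l)^{-A}$. We do not use a uniform lower bound, such as the spectral gap theorem of Bourgain and Gamburd~\cite{BG12} for algebraic generators. The weaker bound allows a small divisor in every degree, so the divisors must not be multiplied together. The point of the proof is that the terms coupling different degrees in the linearized equation involve only the oscillation of the unknown along $Y$. On a K\"ahler manifold this oscillation can be estimated without any small divisor.

\subsection{The formal principle}
In section~\ref{sechor} we treat the directions tangent to $Y$.

\begin{thm}\label{formal}
Assume that the canonical bundle of $Y$ is ample.
\begin{enumerate}
\item[(a)] Suppose that condition B holds, for instance that $K^0$ is semisimple. If $(X,Y)$ is formally equivalent to the neighborhood of the zero section in $N$, then it is holomorphically equivalent to it.
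\item[(b)] Suppose that $r\geq2$, $K\supset SU(r)$, and $(X,Y)$ is of infinite type. Then every formal equivalence from $(X,Y)$ to another pair converges.
\end{enumerate}
\end{thm}

\subsection{Classification of neighborhoods of curves}
Let $Y$ be a curve of genus at least two and let $r\geq2$. By the theorem of Narasimhan and Seshadri~\cite{NS65}, the stable bundles of degree zero are the irreducible unitary flat bundles.

The condition $K\supset SU(r)$ holds outside countably many proper real analytic subsets of their moduli space. Indeed, if it fails, then $\Gamma$ fixes a non-zero vector in a non-trivial irreducible representation of $PU(r)$. It holds for some bundle, because $\pi_1(Y)$ maps onto a free group of rank two.

\begin{thm}\label{class}
Let $Y$ be a curve, $r\geq2$, and $K\supset SU(r)$. Then exactly one of the following holds.
\begin{enumerate}
\item[$(\alpha)$] The pair is of finite type. Then $Y$ has a basis of neighborhoods with smooth boundaries whose Levi forms have $r-1$ positive eigenvalues and one negative eigenvalue. Every plurisubharmonic function defined near $Y$ is constant near $Y$.
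\item[$(\beta)$] The pair has a linearizing section $w$. Then $Y$ is a leaf of a holomorphic foliation with unitary linear holonomy, and the sets $\{|w|<\e\}$ form a basis of pseudoconvex neighborhoods.
\end{enumerate}
\end{thm}

Stability of $N$ alone does not exclude class $(\gamma)$; see Example~\ref{example}. We do not decide whether the formal principle holds in case $(\alpha)$, nor whether condition B is necessary in Theorem~\ref{vert}.

\subsection{Notation}
We write $d=\dim Y$, and $O(m)$ for a series in $w$ with no terms of degree less than $m$. The norm $|p|$ of a homogeneous polynomial map is the Hilbert--Schmidt norm of the associated symmetric multilinear map. The flat bundle $V_l=N\otimes S^lN^*$ has fiber $P_l$. Its parallel sections correspond to the $K$-equivariant elements of $P_l$.

\section{Small divisors of a unitary group}\label{secgap}

In this section we show that only characters of $K^0$ can produce very small divisors.

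The group $\Gamma\cap K^0$ is dense in $K^0$ and has finite index in $\Gamma$. Hence it has finitely many generators $\gamma_1,\dots,\gamma_q$. Let $\mu_l$ be the minimum of $\max_i|\chi(\gamma_i)-1|$ over the non-trivial characters $\chi$ by which $K^0$ acts on some line of $P_l$. Set $\mu_l=1$ if there is no such character.

\begin{prop}\label{gap}
There are $c,A>0$ such that
$$
\omega_l\geq c\min\{(\log l)^{-A},\mu_l\},\qquad l\geq2.
$$
\end{prop}

Let $G=[K^0,K^0]$. It is a compact connected semisimple normal subgroup of $K$. Let $\Gamma_L$ be the set of elements of $\Gamma\cap G$ of length at most $L$ with respect to $\Sigma$. The next lemma is the Solovay--Kitaev theorem~\cite{DN06}. Its use for bounding almost invariant vectors is also known; see~\cite{Do02,Va13}. We include the short proof.

\begin{lemma}\label{SK}
There are $C,A$ such that, for $0<\e<1/2$, the set $\Gamma_L$ is $\e$-dense in $G$ for some $L\leq C(\log\e^{-1})^A$.
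\end{lemma}

\begin{proof}
The commutator subgroup of $\Gamma\cap K^0$ is dense in $G$. So for any $\e_0>0$, some $\Gamma_{L_0}$ is $\e_0$-dense.

Suppose that $\Gamma_L$ is $\e$-dense, with $\e$ small, and let $g\in G$. Write $g=e^Z\gamma$ with $\gamma\in\Gamma_L$ and $|Z|\leq C\e$. The Lie algebra of $G$ has a basis of brackets. Hence, with $b=\dim G$,
$$
Z=\sum_{i=1}^b[A_i,B_i],\qquad |A_i|,|B_i|\leq C\e^{1/2}.
$$
Choose $\alpha_i,\beta_i\in\Gamma_L$ within $\e$ of $e^{A_i},e^{B_i}$. Then
$$
\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}-I=[\alpha_i-I,\beta_i-I]\,\alpha_i^{-1}\beta_i^{-1}
$$
differs from $[A_i,B_i]$ by at most $C\e^{3/2}$. The product of these $b$ commutators and $\gamma$ is therefore within $C\e^{3/2}\leq\e^{4/3}$ of $g$. Thus $\Gamma_{(4b+1)L}$ is $\e^{4/3}$-dense, and the lemma follows by iteration.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
The orthogonal complement of the $K$-fixed vectors is the orthogonal sum of three $K$-invariant subspaces:
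$$
P_l\ominus P_l^G,\qquad P_l^G\ominus P_l^{K^0},\qquad P_l^{K^0}\ominus P_l^K.
$$
It suffices to consider a unit vector $p$ in one of them. Note that if a word of length $L$ moves $p$ by $\eta$, then some element of $\Sigma$ moves $p$ by at least $\eta/L$.

In the first subspace the average of $g\cdot p$ over $G$ vanishes. So $|g\cdot p-p|\geq1$ for some $g\in G$. We also have $|g\cdot p-g'\cdot p|\leq(l+1)\|g-g'\|$. By Lemma~\ref{SK}, a word of length at most $C(\log l)^A$ moves $p$ by at least $1/2$.

The second subspace is an orthogonal sum of lines on which the torus $K^0/G$ acts by non-trivial characters. Hence $\sum_i|\gamma_i\cdot p-p|^2\geq\mu_l^2$.

In the third subspace the average of $p$ over the finite group $K/K^0$ vanishes. So one of finitely many fixed words moves $p$ by at least $1$.
\end{proof}

\begin{cor}\label{auto}
Each of the hypotheses {\rm(i)--(iii)} of Theorem~\ref{main} implies condition B. Under {\rm(ii)}, the space $P_l$ has no non-zero $K$-fixed vector for $l\geq2$.
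\end{cor}

\begin{proof}
In case (i) the group $K^0$ has no non-trivial character, so $\mu_l=1$.

In case (ii), a vector of $P_l$ fixed by $SU(r)$ is an equivariant linear map $S^l\cc^r\to\cc^r$. For $l\geq2$ it vanishes, since $S^l\cc^r$ is irreducible of dimension greater than $r$. Characters are trivial on $SU(r)$, so again $\mu_l=1$.

In case (iii), each $\chi(\gamma_i)$ has the form $\lambda^Q$, where $\lambda=(\lambda_1,\dots,\lambda_r)$ lists the eigenvalues of $\gamma_i$ and $Q\in\zz^r$ satisfies $|Q|\leq l+1$. For non-zero algebraic numbers $\lambda_a$, Baker's theorem~\cite{BW93} gives $c,A'>0$ such that $|\lambda^Q-1|\geq c(2+|Q|)^{-A'}$ whenever $\lambda^Q\neq1$.

In all three cases $1/\omega_l$ grows at most polynomially.
\end{proof}

\section{Uniform estimates for flat bundles}

We now fix coverings and norms, and prove estimates whose constants do not depend on the flat bundle.

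\subsection{Oscillation of cochains}
Cover $Y$ by open sets $W_1,\dots,W_n$ with $W_j\Subset U_j$. Here the $U_j$ are small convex geodesic balls, so their intersections are connected. We may assume that $\overline{U_j}$ lies in a chart $(x_j,y_j)$ of $X$ in which $Y=\{y_j=0\}$. Fix points $p_j\in W_j$ and flat unitary frames of $\tilde N$, with transition matrices $T_{kj}$.

\begin{lemma}\label{osc}
There is a constant $C_0$, depending only on $Y$ and the coverings, such that the following holds for every unitary flat bundle $V$ of any rank.
\begin{enumerate}
\item[(a)] If $u_j\in H^0(U_j,V)$ and $|u_j-u_k|\leq D$ on all $U_j\cap W_k$, then $|u_j-u_j(p_j)|\leq C_0D$ on $U_j$, in a flat frame. In particular, global holomorphic sections of $V$ are parallel.
\item[(b)] Assume that the canonical bundle of $Y$ is ample. If $u_j\in H^0(U_j,TY\otimes V)$ and $|u_j-u_k|\leq D$ on all $U_j\cap W_k$, then $|u_j|\leq C_0D$ on $U_j$.
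\end{enumerate}
\end{lemma}

For line bundles, part (a) is a form of Ueda's lemma~\cite{Ue83}. An $L^2$ approach to that lemma was given by Hashimoto and Koike~\cite{HK22}.

\begin{proof}
Let $\{\chi_k\}$ be a partition of unity subordinate to $\{W_k\}$, and set $u=\sum\chi_ku_k$. On $U_j$ we have $u-u_j=\sum\chi_k(u_k-u_j)$. Thus $|u-u_j|\leq D$ and $|\db u|\leq CD$.

(a) Since $Y$ is K\"ahler and $V$ is unitary flat,
$$
\int_Y|du|^2=2\int_Y|\db u|^2\leq CD^2.
$$
Let $c_j$ be the mean of $u$ over $U_j$ in a flat frame. The Poincar\'e inequality, summed over the components, gives $\|u_j-c_j\|_{L^2(U_j)}\leq CD$. The function $|u_j-c_j|^2$ is plurisubharmonic, so $|u_j-c_j|\leq CD$ on $W_j$.

It follows that on $U_j\cap W_k$ the section $u_j$ is within $(C+1)D$ of $c_k$, which is constant in the frame of $U_j$. These $n$ open sets cover the connected set $U_j$, and (a) follows.

(b) By Yau's theorem~\cite{Ya78}, $Y$ has a K\"ahler metric of negative Ricci curvature. The mean curvature of $TY\otimes V$ is then $\operatorname{Ric}\otimes I$. The Bochner formula gives $\|u\|_{L^2}\leq C\|\db u\|_{L^2}$ with $C$ independent of $V$. As above, we obtain $|u_j|\leq CD$ on $W_j$, and then $|u_j|\leq(C+1)D$ on $U_j$.
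\end{proof}

\begin{lemma}\label{equiv}
Let $w$ and $\hat w$ be linearizing sections of orders $m\leq m'\leq\infty$, where order $\infty$ means formal. There is a $K$-equivariant formal map $P=I+O(2)$ such that $P(\hat w)=w+O(m+1)$. Moreover, $P(\hat w)$ is a linearizing section of order $m'$.
\end{lemma}

\begin{proof}
Suppose that $\hat w-w=O(l)$ with $2\leq l\leq m$. Its term of degree $l$ is a holomorphic section of $V_l$. By Lemma~\ref{osc}(a) it is given by an equivariant $p\in P_l$. Then $\hat w-p(\hat w)$ is a linearizing section of order $m'$, and it equals $w+O(l+1)$. We conclude by induction.
\end{proof}

\subsection{Majorant norms}
Let $f=\sum f_l(x,w)$ be a vector-valued formal series, where $f_l$ is holomorphic in $x\in U\subset Y$ and homogeneous of degree $l$ in $w\in\cc^r$. Set
$$
\|f\|_R=\sum_lR^l\sup_{x\in U}|f_l(x,\cdot)|.
$$
The set $U$ will be $U_j$ for a series with one index $j$, and $U_j\cap W_k$ for a series with indices $kj$. A series of finite norm converges for $|w|<R$. Conversely, a function holomorphic near $\overline U\times\{0\}$ has finite norm for small $R$.

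Symmetrization does not increase the Hilbert--Schmidt norm of a tensor. Hence the norm is submultiplicative. For the same reason, if $q_1,\dots,q_i$ are homogeneous maps into $\cc^r$ and $p$ is regarded as a multilinear map, then
\begin{equation}\label{tensor}
|p(q_1(w),\dots,q_i(w),w,\dots,w)|\leq|p|\,|q_1|\cdots|q_i|,
\end{equation}
where the left side is the norm of a polynomial in $w$.

Fix $\delta>0$ such that, in the coordinates $x_k$, the closed polydisc of radius $\delta$ about any point of $W_k$ lies in $U_k$. For $\sigma<\delta$ put
$$
\theta=\theta(\sigma)=(1-\sigma/\delta)^{-d}-1.
$$

\begin{lemma}\label{subst}
Let $u$ be a series on $U_k$ and let $T\in U(r)$. Let $s,h=O(1)$ be series on an open subset of $W_k$, with $\|s\|_R\leq\sigma$. Define $u(x+s,\cdot)$ by Taylor's formula in the coordinates $x_k$. Then
\begin{gather}
\|u(x+s,Tw)-u(x,Tw)\|_R\leq\theta\|u\|_R,\label{sub1}\\
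\|u(x+s,Tw+h)\|_R\leq(1+\theta)\|u\|_{R+\|h\|_R}.\label{sub2}
\end{gather}
For series $u,h$ on one and the same open set,
\begin{equation}\label{sub3}
\|u(x,w+h)\|_R\leq\|u\|_{R+\|h\|_R}.
\end{equation}
Finally, if $u=O(2)$ and $\|u\|_{R'}\leq R'-R$, then the inverse $w+v$ of $w\mapsto w+u(x,w)$ satisfies $\|v\|_R\leq R'-R$.
\end{lemma}

\begin{proof}
Inequality \eqref{sub3} follows from \eqref{tensor} and the binomial formula. The Cauchy estimates give $|\pd_x^\alpha u_l|/\alpha!\leq\delta^{-|\alpha|}\sup_{U_k}|u_l|$ on $W_k$. Since $\sum_{\alpha\neq0}(\sigma/\delta)^{|\alpha|}=\theta$, we obtain \eqref{sub1} and \eqref{sub2}.

For the last assertion we use $v=-u(x,w+v)$. The terms of degree at most $L+1$ on the right depend only on the terms of $v$ of degree at most $L$. By \eqref{sub3} and induction, every truncation of $v$ has norm at most $R'-R$.
\end{proof}

\section{Convergence of the vertical linearization}\label{secvert}

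In this section we prove Theorem~\ref{vert} by an iteration that doubles the order at each step.

Suppose that $w_j$ are local representatives of a linearizing section of order $m$. We use $(x_j,w_j)$ as formal coordinates along $U_j$, and write $w=w_j$. Along $U_j\cap W_k$ we have
\begin{equation}\label{trans}
x_k=\phi_{kj}(x_j)+s_{kj}(x,w),\qquad w_k=T_{kj}w+f_{kj}(x,w).
\end{equation}
Here $\phi_{kj}$ is the change of coordinates on $Y$, and $x$ is the point of $Y$ with coordinates $x_j$. Moreover, $s_{kj}=O(1)$ and $f_{kj}=O(m+1)$.

\subsection{The linearized equation}
Fix $\sigma>0$ so small that $\theta\leq1$ and $n^2C_0\theta\leq1/2$.

\begin{prop}\label{linear}
There is a constant $C_1\geq1$ with the following property. Suppose that $(X,Y)$ is of infinite type and that
\begin{equation}\label{hyp}
\|s_{kj}\|_R\leq\sigma,\qquad\|f_{kj}\|_R\leq R,\qquad f_{kj}=O(m+1).
\end{equation}
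Then there are polynomials $u_j(x,w)$ in $w$, with terms of degrees $m+1,\dots,2m$ only, such that
\begin{gather}
T_{kj}u_j(x,w)-u_k(x+s_{kj},T_{kj}w)=f_{kj}+O(2m+1),\label{lin}\\
\|u_j\|_R\leq C_1R/\Omega(2m).\label{linest}
\end{gather}
\end{prop}

\begin{proof}
By Lemma~\ref{equiv} there is a linearizing section of order $2m$ of the form $w_j+u_j$, where $u_j$ has the stated degrees. Since
\begin{equation}\label{quad}
u_k(x+s_{kj},T_{kj}w+f_{kj})-u_k(x+s_{kj},T_{kj}w)=O(2m+1),
\end{equation}
the $u_j$ solve \eqref{lin}. Their coefficients are bounded near $\overline{W_j}$, hence on $U_j$ by \eqref{lin}.

We first estimate the oscillation. Set $c_j(w)=u_j(p_j,w)$ and
$$
D_l=\max_{j,k}\sup_{U_j\cap W_k}|T_{kj}u_{j,l}(x,\cdot)-u_{k,l}(x,T_{kj}\,\cdot)|,\qquad D=\sum_{l\leq2m}D_lR^l.
$$
Lemma~\ref{osc}(a), applied to each $V_l$, gives $\|u_j-c_j\|_R\leq C_0D$. By \eqref{lin}, the difference that defines $D_l$ is the term of degree $l$ of
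$$
f_{kj}+\bigl[u_k(x+s_{kj},T_{kj}w)-u_k(x,T_{kj}w)\bigr].
$$
The bracket does not change when $u_k$ is replaced by $u_k-c_k$. So \eqref{sub1} yields $D\leq n^2(R+\theta C_0D)$, and therefore
\begin{equation}\label{Dest}
D\leq2n^2R.
\end{equation}

It remains to estimate the $c_j$. If $W_j\cap W_k\neq\emptyset$, then
\begin{equation}\label{const}
|T_{kj}\cdot c_{j,l}-c_{k,l}|\leq(1+2C_0)D_l.
\end{equation}
Each $\gamma\in\Sigma$ is a product of matrices $T_{kj}$ along a fixed closed chain of charts starting at $W_1$. Hence $|\gamma\cdot c_{1,l}-c_{1,l}|\leq CD_l$. By the definition of $\omega_l$, the vector $c_{1,l}$ is within $CD_l/\omega_l$ of a $K$-fixed vector.

A parallel section of $V_l$ does not depend on $x$, so it can be subtracted from $(u_{j,l})$ without affecting \eqref{lin} or $D_l$. We may thus assume that $|c_{1,l}|\leq CD_l/\omega_l$. By \eqref{const}, the same bound holds for every $c_{j,l}$ with a larger $C$. Summing over $l$ and using \eqref{Dest}, we get \eqref{linest}.
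\end{proof}

\subsection{The iteration}
Set
$$
t_m=\frac1m\log\frac{8C_1m}{\Omega(2m)}\geq\frac1m.
$$

\begin{lemma}\label{step}
Assume \eqref{hyp} and $t:=t_m\leq1/12$. Let $u_j$ be given by Proposition~\ref{linear}. Then $\|u_j\|_{(1-t)R}\leq tR/8$. Moreover, the coordinates $(x_j,w_j+u_j)$ satisfy \eqref{hyp} with $(m,R)$ replaced by $(2m,(1-3t)R)$.
\end{lemma}

\begin{proof}
Write $R^{(i)}=(1-it)R$. Both $u_j$ and $f_{kj}$ are $O(m+1)$, and
$$
(1-t)^m\leq e^{-tm}=\frac{\Omega(2m)}{8C_1m}.
$$
So their norms at radius $R^{(1)}$ are at most $R/(8m)\leq tR/8$.

In the old coordinates, the new error is
$$
f^*_{kj}=f_{kj}+u_k(x+s_{kj},T_{kj}w+f_{kj})-T_{kj}u_j.
$$
It is $O(2m+1)$ by \eqref{lin} and \eqref{quad}. By \eqref{sub2} and $\theta\leq1$, we have $\|f^*_{kj}\|_{R^{(2)}}\leq tR/2$.

Let $w+v_j$ be the inverse of $w+u_j$. Lemma~\ref{subst} gives $\|v_j\|_{R^{(3)}}\leq R^{(2)}-R^{(3)}$. The new transition data are $s_{kj}(x,w+v_j)$ and $f^*_{kj}(x,w+v_j)$, on the same sets $U_j\cap W_k$. By \eqref{sub3}, their norms at radius $R^{(3)}$ are at most $\sigma$ and $tR/2\leq R^{(3)}$, respectively.
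\end{proof}

\begin{proof}[Proof of Theorem~\ref{vert}]
By condition B there is $\nu_0$ with $\sum_{\nu\geq\nu_0}t_{2^\nu}\leq1/12$. Choose a linearizing section of order $2^{\nu_0}$, and representatives $w_j$ that are holomorphic near $\overline{U_j}$. Then \eqref{hyp} holds for some small $R=R_0$.

We apply Lemma~\ref{step} with $m=2^\nu$ for $\nu=\nu_0,\nu_0+1,\dots$. All the radii are at least $3R_0/4$. In the initial coordinates, the successive representatives are $w+h_j^{\nu}$, where
$$
h_j^{\nu_0}=0,\qquad h_j^{\nu+1}=h_j^\nu+u_j^\nu(x,w+h_j^\nu),\qquad\|u_j^\nu\|_{3R_0/4}\leq t_{2^\nu}R_0/8.
$$
By \eqref{sub3} and induction,
$$
\|h_j^{\nu+1}-h_j^\nu\|_{R_0/2}\leq t_{2^\nu}R_0/8,\qquad\|h_j^\nu\|_{R_0/2}\leq R_0/96.
$$
So $h_j^\nu$ converges to a holomorphic map $h_j=h_j^\nu+O(2^\nu+1)$. The local sections $w_j+h_j$ agree to infinite order along $W_j\cap W_k$. They therefore glue to a linearizing section near $Y$.
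\end{proof}

Together with Corollary~\ref{auto}, this proves Theorem~\ref{main}. The following variant of Ueda's example~\cite{Ue83} shows that irreducibility of $\Gamma$ would not suffice.

\begin{exmp}\label{example}
By Cremer's theorem~\cite{Cr28}, there is a non-linearizable germ $f(z)=\lambda z+z^2$, where $|\lambda|=1$ and $\lambda$ is not a root of unity. Let $Y$ have genus two. Map $\pi_1(Y)$ onto the group generated by
$$
g(z_1,z_2)=(f(z_1),z_2),\qquad\tau(z_1,z_2)=(z_2,z_1),
$$
and let $(X,Y)$ be the suspension. The linear holonomy is unitary and irreducible, so $N$ is stable.

If $h$ is the formal linearization of $f$, then $(h(z_1),h(z_2))$ linearizes the group. It defines a formal linearizing section $\hat w$ that is constant along the leaves. By Lemma~\ref{equiv}, a convergent linearizing section would have the form $P(\hat w)$. It would thus be constant along the leaves and would linearize $g$. The iterates of $f$ would then be equicontinuous near $0$, so $f$ would be linearizable, a contradiction.
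\end{exmp}

\section{Convergence of formal equivalences}\label{sechor}

Once the transverse coordinates are linearized, no small divisors remain.

\begin{prop}\label{hor}
Assume that the canonical bundle of $Y$ is ample. Let $(X,Y)$ and $(X',Y)$ have normal bundle $N$ and linearizing sections $w$ and $w'$. If a formal equivalence $F$ is the identity on $Y$ and satisfies $F^*w'=w$, then $F$ converges.
\end{prop}

\begin{proof}
Both pairs have transition maps \eqref{trans} with $f_{kj}=0$. Denote their horizontal terms by $s_{kj}$ and $s'_{kj}$. In the $j$th charts, $F=(x_j+\xi_j(x,w),w)$, where $\xi_j=O(1)$ has coefficients holomorphic near $\overline{U_j}$. Computing $x'_k\circ F$ in two ways, we get
\begin{align*}
D\phi_{kj}\,\xi_j-\xi_k(x,T_{kj}w)={}&s_{kj}-s'_{kj}(x_j+\xi_j,w)\\
&+\bigl[\xi_k(x+s_{kj},T_{kj}w)-\xi_k(x,T_{kj}w)\bigr]\\
&-\bigl[\phi_{kj}(x_j+\xi_j)-\phi_{kj}(x_j)-D\phi_{kj}\,\xi_j\bigr].
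\end{align*}
In degree $l$, the left side is the difference of two local sections of $TY\otimes S^lN^*$. The right side involves only terms of the $\xi_j$ of degree less than $l$.

Set $\Xi_L=\sum_{l\leq L}R^l\max_j\sup_{U_j}|\xi_{j,l}|$. The maps $\phi_{kj},s_{kj},s'_{kj}$ are holomorphic near the closure of $U_j\cap W_k$. We estimate the right side by \eqref{sub1} and the Cauchy estimates, and then apply Lemma~\ref{osc}(b). This gives constants $C,\delta'>0$, independent of $L$ and $R$, such that
$$
\Xi_{L+1}\leq C(R+\Xi_L^2)\qquad\text{whenever }R,\Xi_L\leq\delta'.
$$
Since $\Xi_0=0$, for small $R$ we obtain $\Xi_L\leq2CR$ for all $L$. Hence $F$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formal}]
Let $F$ be a formal equivalence from $(X,Y)$ to $(X',Y')$. We use $F$ to identify the two submanifolds and their normal bundles.

(a) Here $X'=N$. After composing with a bundle automorphism, we may assume that this identification is the identity. Let $w'$ be the tautological section on $N$. Then $F^*w'$ is a formal linearizing section, so Theorem~\ref{vert} gives a convergent one, $w$.

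By Lemma~\ref{equiv}, $w=P(F^*w')$ for an equivariant formal map $P$. This map acts fiberwise as a formal automorphism of $N$. By Proposition~\ref{hor}, $P\circ F$ converges.

(b) Both pairs are of infinite type, so they have linearizing sections $w,w'$ by Theorem~\ref{main}. By Corollary~\ref{auto}, the only equivariant map $P=I+O(2)$ is the identity. Thus $F^*w'=w$ by Lemma~\ref{equiv}, and Proposition~\ref{hor} applies.
\end{proof}

\section{Pseudoconcavity of neighborhoods of finite type}

We finish by treating finite type. For $r=1$ the conclusion of the next proposition is due to Ueda~\cite{Ue83}, from whom we take the use of a harmonic representative of the first obstruction. In higher codimension we correct the defining function until its Levi determinant is asymptotically constant. We then find the sign of the constant by Stokes' theorem.

\begin{prop}\label{concave}
Let $Y$ be a curve, and suppose that $K$ is transitive on the unit sphere of $\cc^r$. If $(X,Y)$ is of finite type, there is a continuous function $\varrho\geq0$ near $Y$ with the following properties. It vanishes exactly on $Y$ and is smooth elsewhere. For small $\e>0$, the domain $\{\varrho<\e\}$ has smooth compact boundary, whose Levi form has $r-1$ positive eigenvalues and one negative eigenvalue.
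\end{prop}

\begin{proof}
We divide the proof into four steps. The Hermitian product $\langle\cdot,\cdot\rangle$ is linear in its first argument.

\smallskip
{\it Step 1. A smooth section.}
Let $\kappa\geq1$ be the largest order of a linearizing section, and let $w_j$ be holomorphic representatives of one. Gluing them by a partition of unity, we obtain a smooth section of $\tilde N$ of the form
\begin{equation}\label{W}
Z=w_j+A_j(x)(w_j)+O(|w_j|^{\kappa+2}),
\end{equation}
where the $A_j$ are smooth local sections of $V_{\kappa+1}$. Their differences are holomorphic, so $\db A_j$ is a global $(0,1)$-form.

We may add any global smooth section of $V_{\kappa+1}$ to the $A_j$. By Hodge theory we may thus assume that this form is harmonic. In flat frames this means that
$$
\db A_j=a(x)\,d\bar x,\qquad\pd_xa=0.
$$
The form is not zero. Otherwise $w_j+A_j(x)(w_j)$ would be a linearizing section of order $\kappa+1$.

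\smallskip
{\it Step 2. The Levi determinant.}
Let $\pi\colon X\to Y$ be a smooth retraction and let $S\subset N$ be the unit sphere bundle. Let $\mathcal P$ be the space of real smooth functions on $S$ that are polynomials of bounded degree in $(z,\bar z)$ on the fibers. For $\chi_l\in\mathcal P$ to be chosen, set
$$
\tilde Z=Z\exp\Bigl(\sum_{l=\kappa+1}^{2\kappa}|Z|^l\chi_l(\pi,Z/|Z|)\Bigr),\qquad\varrho=|\tilde Z|.
$$
For small $\e$, the map $(\pi,\tilde Z/\e)$ identifies $M_\e=\{\varrho=\e\}$ with $S$.

We use the holomorphic coordinates $(x,z)=(x_j,w_j/\e)$. Near $|z|=1$, the function $\Phi_\e=\varrho^2/\e^2$ is smooth in $(x,z,\e)$ up to $\e=0$, and
\begin{equation}\label{Phi}
\Phi_\e=|z|^2+2\e^\kappa\RE\langle A_j(x)(z),z\rangle+O(\e^{\kappa+1}).
\end{equation}
Let $\alpha_\e$ be the restriction of $\IM\pd\Phi_\e$ to $M_\e$, regarded as a form on $S$. Then $d\alpha_\e$ is the restriction of $i\pd\db\Phi_\e$, and $\alpha_0=\IM\langle dz,z\rangle$. Fix an area form $\upsilon$ on $Y$, and define $\lambda_\e$ by
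$$
\alpha_\e\wedge(d\alpha_\e)^r=\lambda_\e\,\mu,\qquad\mu=\alpha_0\wedge(d\alpha_0)^{r-1}\wedge\upsilon.
$$
We orient $S$ by $\mu$. For small $\e$, the function $\lambda_\e$ has the sign of the determinant of the Levi form of $M_\e$.

Write $\lambda_\e\sim\sum\e^l\lambda^{(l)}$ for its Taylor series. Each $\lambda^{(l)}$ belongs to $\mathcal P$. Indeed, the Taylor coefficients in $\e$ of $\Phi_\e$ and of the identification map are polynomials in $z,\bar z,|z|^{-1}$ with coefficients smooth in $x$. These form a ring closed under differentiation, and the identification is the identity at $\e=0$.

\smallskip
{\it Step 3. Choice of the $\chi_l$.}
For a function $\psi$ on $S$, define $\Delta\psi$ in flat frames by $(\Delta\psi)\,\upsilon=i\psi_{x\bar x}\,dx\wedge d\bar x$. Up to a positive smooth factor, $\lambda_\e$ is the restriction to $M_\e$ of
$$
-\det\begin{pmatrix}0&\db\Phi_\e\\ \pd\Phi_\e&\pd\db\Phi_\e\end{pmatrix}.
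$$
At $\e=0$, the row and the column indexed by $x$ vanish. So the first variation of this determinant involves only the entry $(x,\bar x)$. Consequently, adding $\e^l\psi+O(\e^{l+1})$ to $\Phi_\e$ adds $r\e^l\Delta\psi+O(\e^{l+1})$ to $\lambda_\e$.

Since $A_j$ is harmonic in $x$, it follows from \eqref{Phi} that $\lambda^{(l)}=0$ for $l\leq\kappa$. Also, adding $\psi$ to $\chi_l$ adds $2r\Delta\psi$ to $\lambda^{(l)}$ and does not change the lower coefficients.

The polynomials of degree at most $q$ on the sphere form a finite dimensional orthogonal representation of $K$. By transitivity, its fixed vectors are the constants. The operator $\Delta$ is a non-zero multiple of the Laplacian of the associated flat bundle on $Y$. By Hodge theory, every element of $\mathcal P$ is therefore a constant modulo $\Delta\mathcal P$. We choose $\chi_{\kappa+1},\dots,\chi_{2\kappa}$ successively so that $\lambda^{(\kappa+1)},\dots,\lambda^{(2\kappa)}$ are constants.

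\smallskip
{\it Step 4. The sign.}
We have
$$
\IM\pd|\tilde Z|^2=\IM\langle d\tilde Z,\tilde Z\rangle-2\IM\langle\db\tilde Z,\tilde Z\rangle.
$$
Under our identification, the first term restricts exactly to $\e^2\alpha_0$. By \eqref{W},
$$
\alpha_\e=\alpha_0+\beta_\e,\qquad\beta_\e=\e^\kappa\beta+O(\e^{\kappa+1}),
$$
where
$$
\beta=i(h\,d\bar x-\bar h\,dx),\qquad h=\langle a(x)(z),z\rangle.
$$
Note that $h\not\equiv0$, $\pd_xh=0$, and $h(x,e^{it}z)=e^{i\kappa t}h(x,z)$.

The form $\alpha_0$ is locally pulled back from $S^{2r-1}$, so $(d\alpha_0)^r=0$. We expand $\alpha_\e\wedge(d\alpha_\e)^r$ in $\beta_\e$ and apply Stokes' theorem. The terms of degrees zero and one integrate to zero, and
\begin{equation}\label{stokes}
\int_S\lambda_\e\,\mu=\binom{r+1}2\e^{2\kappa}\int_S\beta\wedge d\beta\wedge(d\alpha_0)^{r-1}+O(\e^{2\kappa+1}).
\end{equation}
Let $d'$ be the differential along the fibers. A direct computation gives
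$$
\beta\wedge d\beta=(h\,d'\bar h-\bar h\,d'h)\wedge dx\wedge d\bar x=-2\IM(\bar h\,d'h)\wedge i\,dx\wedge d\bar x.
$$
Let $E$ be the generator of the rotations $z\mapsto e^{it}z$. Every $1$-form $\eta$ on the sphere satisfies
$$
\eta\wedge(d\alpha_0)^{r-1}=\eta(E)\,\alpha_0\wedge(d\alpha_0)^{r-1}.
$$
Since $Eh=i\kappa h$, the integral on the right of \eqref{stokes} equals
$$
-2\kappa\int_S|h|^2\,\alpha_0\wedge(d\alpha_0)^{r-1}\wedge i\,dx\wedge d\bar x<0.
$$

Thus the constants $\lambda^{(l)}$ vanish for $l<2\kappa$, and $\lambda^{(2\kappa)}<0$. For small $\e$, the determinant of the Levi form of $M_\e$ is therefore negative everywhere. By \eqref{Phi}, this form is positive on a subspace of dimension $r-1$. So its remaining eigenvalue is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
If the pair is of infinite type, Theorem~\ref{main} gives a linearizing section $w$. The function $|w|^2$ is plurisubharmonic, and $(\beta)$ holds.

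Suppose that the pair is of finite type. Since $SU(r)$ is transitive on the sphere, Proposition~\ref{concave} gives the neighborhoods in $(\alpha)$.

Let $\varphi$ be plurisubharmonic near a small connected tube $\{\varrho\leq\e\}$. Among the points of the tube where $\varphi$ attains its maximum, choose a point $p$ with $\varrho(p)$ minimal. Suppose that $\varrho(p)>0$. The negative Levi eigenvalue gives an analytic disc centered at $p$ whose other points lie in $\{\varrho<\varrho(p)\}$. By the maximum principle $\varphi$ is constant on this disc, which contradicts the choice of $p$. So $p\in Y$ is an interior point of the tube, and $\varphi$ is constant near $Y$.
\end{proof}

\end{document}
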